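\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,geometry,enumerate}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}
\begin{document}

\title{{\bf A local-global principle for the periodic points of an algebraic function}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morton proved that the periodic points in $\overline{\Q}$ of $\hat F(z)=(-1\pm\sqrt{1-z^4})/z^2$ are $0$, $-1$ and the roots of certain polynomials $b_d(x)$ which define ring class fields. We show that the same set results if periodicity is required only modulo a set of primes of density one. In number fields of degree at most $D$, density greater than $1-1/(13\sqrt D)$ suffices, with finitely many exceptions, and this is best possible apart from the constant $13$. Every rational number $a\ne0,\pm1$ is periodic modulo exactly $1/7$ of the primes. For such $a$ and any finite set of primes $S$, only finitely many values $b_d(a)$ are $S$-units. We also give an asymptotic class number formula of Deuring's type for every odd prime.
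\end{abstract}

\section{Introduction.}

The paper \cite{m} studies the algebraic function
$$\hat F(z)=\frac{-1\pm\sqrt{1-z^4}}{z^2},$$
whose values are the roots $x$ of $g(x,z)=0$, where $g(x,y)=x^2y^2+2x+y^2$. A {\it walk} is a sequence $a_0,\dots,a_n$ in an algebraically closed field, with $n\ge1$ and $g(a_{i+1},a_i)=0$ for all $i<n$. An element $a$ is {\it periodic} if some walk begins and ends at $a$.

For $d\equiv7$ (mod $8$), write $-d=d_Kf^2$ with $K=\Q(\sqrt{-d})$, and let $h(-d)$ be the class number of the order of discriminant $-d$. Lynch and Morton \cite{lm} constructed a monic irreducible polynomial $b_d(x)\in\Z[x]$ of degree $2h(-d)$, each root of which generates over $\Q$ the ring class field $\Omega_f$ of $K$. By showing that a $2$-adic branch of $\hat F$ lifts the Frobenius automorphism, Morton proved the following. \bigskip

\noindent {\bf Morton's Theorem} (\cite{m}, Theorem 2 and its Corollary). {\it The periodic points of $\hat F$ in $\overline{\Q}$ are $0$, $-1$ and the roots of the polynomials $b_d(x)$. If $\mathfrak D_n$ is the set of discriminants $-d\equiv1$ (mod $8$) for which a prime divisor of $2$ has order $n>1$ in the class group, then}
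\begin{equation}\label{deuring}
\sum_{-d\in\mathfrak D_n}h(-d)=\sum_{k\mid n}\mu(n/k)2^k .
\end{equation}

Here we weaken the hypothesis that $a$ is periodic, and determine how far it can be weakened. Let $L$ be a number field and $a\in L$. Call $a$ {\it periodic modulo} a prime $\mathfrak p$ of $L$ if $a$ is $\mathfrak p$-integral and its reduction is periodic. The period may depend on $\mathfrak p$ in any way. For instance, $2$ is periodic modulo $23$, through the walk $2,3,6,2$. Let $\delta_L(a)$ be the natural density of the set of such primes. \bigskip

\noindent {\bf Theorem 1.} {\it The density $\delta_L(a)$ exists and is rational. It equals $1$ if and only if $a$ is $0$, $-1$ or a root of some $b_d(x)$. For the remaining $a$ the following hold.
\begin{enumerate}[(a)]
\item If $a\in\{1,\pm i\}$, then $\delta_L(a)=0$.
\item If the elliptic curve $y^2=x(x-1)(x-a^4)$ has complex multiplication by an order in $K$, then $\delta_L(a)=0$ when $K\subset L$, and $\delta_L(a)=1/2$ otherwise.
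\item If this elliptic curve has no complex multiplication, then $0<\delta_L(a)<1$.
\end{enumerate}}

Thus $\hat F$ also detects complex multiplication by fields in which $2$ does not split: the curve has complex multiplication exactly when $\delta_L(a)\in\{0,1\}$ for some $L$. The next theorem makes the criterion uniform in the degree. \bigskip

\noindent {\bf Theorem 2.} {\it Let $D\ge1$, and let $L$ range over the number fields of degree at most $D$.
\begin{enumerate}[(a)]
\item There is a constant $c_D<1$ such that every $a\in L$ with $\delta_L(a)>c_D$ is $0$, $-1$ or a root of some $b_d(x)$.
\item For all $a\in L$ outside a finite set which depends only on $D$,
$$\delta_L(a)\le1-\frac1{13\sqrt D}.$$
\item For every rational $a\ne0,\pm1$ there is such a field $L$ with $\delta_L(a)>1-2/\sqrt D$.
\end{enumerate}}

For $D=1$ the answer is exact, and the best constant is $c_1=1/7$. \bigskip

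\noindent {\bf Theorem 3.} {\it For every rational number $a\ne0,\pm1$ we have $\delta_{\Q}(a)=1/7$.} \bigskip

For comparison, $a$ is periodic modulo a prime under $z\mapsto z^2$ when it has odd multiplicative order, and the density of those primes depends on $a$ (Hasse \cite{has}).

The method also gives a counterpart of (\ref{deuring}) in which $2$ is replaced by any odd prime. For $q=\ell^k$, let $\mathfrak E_q$ be the set of discriminants $-d\equiv1$ (mod $8$) for which $\left(\frac{-d}{\ell}\right)=1$ and the order of a prime divisor of $\ell$ in the class group divides $k$. \bigskip

\noindent {\bf Theorem 4.} {\it For every odd prime power $q$,
$$2\sum_{-d\in\mathfrak E_q}h(-d)=\kappa_q\,q+O(\sqrt q\log q),\qquad
\kappa_q=\begin{cases}1/4,&q\equiv3\pmod4,\\ 1/16,&q\equiv5\pmod8,\\ 1/112,&q\equiv1\pmod8,\end{cases}$$
with an absolute implied constant. The same formula holds for the number of periodic points in $\F_q$.} \bigskip

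Finally, the values $b_d(0)$ and $b_d(\pm1)$ are powers of $2$ for every $d$. No other rational number behaves in this way, even along a subsequence. \bigskip

\noindent {\bf Theorem 5.} {\it Let $a\ne0,\pm1$ be rational, and let $S$ be a finite set of primes. For all but finitely many $d\equiv7$ (mod $8$), the number $a$ is a root of $b_d(x)$ modulo some prime outside $S$. In particular, only finitely many $b_d(a)$ are $S$-units.} \bigskip

A local-global principle for the periodic points of rational maps was proved by Towsley \cite{tow}. It does not cover $\hat F$, which is two-valued in both directions. The description of periodic points over finite fields in Section 2 is not claimed as new. It is a form of Kohel's theory of isogeny volcanoes \cite{koh}, which was worked out for the closely related arithmetic-geometric mean in \cite{gost} and \cite{kay}; see also \cite{bg} and \cite{var} for $q\equiv5$ (mod $8$). Reading the endomorphism ring from a Frobenius matrix is an idea found in \cite{dt}. The use of gonality to bound Galois images follows \cite{frey} and \cite{ct}, and the $2$-adic images over $\Q$ are classified in \cite{rzb}, although we need only Fermat's descent.

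Theorem 5 is an analogue of the finiteness theorem of Baker, Ih and Rumely \cite{bir}. For singular moduli, Habegger \cite{hab} treated the case of units, and Herrero, Menares and Rivera-Letelier \cite{hmr} treated $S$-units when the base point is itself a CM point. We follow their outline of comparing a height with local contributions. Our base point has no complex multiplication, and the extra step is to bound its distance to a periodic point at a supersingular prime, by means of the Frobenius conjugate of that point.

Two questions are left open. The exceptional set in Theorem 2(b) comes from Faltings' theorem, and we obtain no explicit value of $c_D$ for $D>1$. Also, we do not prove Theorem 5 for irrational $a$.

\section{Walks and endomorphisms.}

Let $Y=\operatorname{Spec}\Z[\frac12][t,\,t^{-1}(t^4-1)^{-1}]$. \bigskip

\noindent {\bf Lemma 6.} {\it There is an elliptic curve $E$ over $Y$, with a cyclic subgroup $C$ of order $16$, such that $E/C[8]$ is the curve $y^2=x(x-1)(x-t^4)$, and such that the following hold over any algebraically closed field $k$ of characteristic $\neq2$.
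\begin{enumerate}[(a)]
\item The map $a\mapsto(E_a,C_a)$ is a bijection from $Y(k)$ to the isomorphism classes of elliptic curves with a cyclic subgroup of order $16$.
\item The two roots of $g(x,a)=0$ correspond to the pairs $(E_a/C_a[2],\,C'/C_a[2])$, for the two cyclic groups $C'\supset C_a$ of order $32$. The two roots of $g(a,y)=0$ correspond to the pairs $(E_a/H,\,(C_a+H)/H)$, for the two groups $H\not\subset C_a$ of order $2$.
\end{enumerate}}

\noindent {\it Proof.} Attach to $z$ in the upper half-plane the pair $(\mathbb C/(\Z+z\Z),\langle1/16\rangle)$, and put
$$t(z)=-\frac{\theta_2(8z)}{\theta_3(8z)}=-2\,\frac{\eta(4z)^2\eta(16z)^4}{\eta(8z)^6}=-2e^{2\pi iz}+\cdots.$$
The standard formula for the orders of an eta quotient shows that $t$ is a function on $X_0(16)$ with divisor $(\infty)-(1/8)$. Since $t(z)^4=\lambda(8z)$, the values $0,\infty,\pm1,\pm i$ are omitted on the upper half-plane, so they are the values at the six cusps. The curve $X_0(16)$ is smooth and proper over $\Z[\frac12]$, with irreducible fibres and disjoint cusps \cite{km}. The expansion of $t$ is integral, and nonzero modulo every odd prime. Hence $t$ identifies $Y_0(16)$ with $Y$ over $\Z[\frac12]$.

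Choose a model of the generic pair over $\Q(t)$. The curve $E/C[8]$ has invariant $j(8z)$, so after a quadratic twist it is the stated Legendre curve. That curve is an elliptic scheme over $Y$, and rational subgroups of $2$-power order extend over the normal scheme $Y$. Therefore $(E,C)$ extends to $Y$, and (a) follows.

The identities $\theta_2(\tau)^2=2\theta_2(2\tau)\theta_3(2\tau)$ and $\theta_3(\tau)^2=\theta_2(2\tau)^2+\theta_3(2\tau)^2$ give $g(t(2z),t(z))=0$. The groups $C'$ are parametrized by an \'etale double cover of $Y$. On this cover the pair $(E/C[2],C'/C[2])$ defines a function, which is $t(2z)$ over $\mathbb C$. As $g(x,t)$ is irreducible over $\mathbb C(t)$, the characteristic polynomial of this function is $g(x,t)/t^2$. Specializing at $a$ proves the first half of (b). The second half is the same, with $t(z/2)$ and $g(t,y)/(t^2+1)$. $\square$ \bigskip

Write $\End(E_a,C_a)$ for the ring of endomorphisms over $k$ which map $C_a$ into itself. Such an endomorphism is triangular on $E_a[2]$, so if its trace is odd then its degree is even. \bigskip

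\noindent {\bf Proposition 7.} {\it The periodic points in $k$ are $0$, $-1$, and the $a\in Y(k)$ for which $\End(E_a,C_a)$ contains an element of odd trace.} \medskip

\noindent {\it Proof.} We have $g(x,0)=2x$, $g(x,\pm1)=(x+1)^2$ and $g(x,\pm i)=-(x-1)^2$. So a walk which meets $\{0,\pm1,\pm i\}$ stays in this set, and its only periodic members are $0$ and $-1$.

Let $a\in Y(k)$, and drop the subscript $a$. By Lemma 6(b) and induction, walks of length $n$ from $a$ correspond to cyclic groups $C_n\supset C$ of order $2^{n+4}$. The walk ends at the pair $(E/C_n[2^n],\,C_n/C_n[2^n])$. It is therefore closed exactly when there is an endomorphism $\alpha$ of degree $2^n$ with $\alpha^{-1}(C)=C_n$.

Such an $\alpha$ maps $C$ into $C$, and has rank one on $E[2]$, with kernel $C[2]$. If its trace were even, its image on $E[2]$ would be $C[2]$ as well. Then $E[2]$ would lie in the cyclic group $\alpha^{-1}(C)$, which is impossible. So the trace is odd.

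Conversely, let $\beta\in\End(E,C)$ have odd trace. Then $\Z[\beta]$ is an imaginary quadratic order of discriminant $\equiv1$ (mod $8$), in which $(2)=\wp\wp'$ with invertible primes $\wp\neq\wp'$. The group $E[2^\infty]$ is the direct sum of its $\wp$-primary and $\wp'$-primary parts, each isomorphic to $\Q_2/\Z_2$. Being cyclic and stable, $C$ lies in one of them, say $C=E[\wp^4]$. Choose $n\ge1$ with $\wp^n=(\alpha)$ principal. Then $\alpha$ has degree $2^n$, and $\alpha^{-1}(C)=E[\wp^{n+4}]$ is cyclic and contains $C$. This gives a closed walk. $\square$ \bigskip

Let $T$ be the $2$-adic Tate module of $E_a$. Choose a basis whose first vector generates $C_a$ modulo $16$. The endomorphisms of $T$ preserving $C_a$ form the ring
$$R=\left\{\gamma=\begin{pmatrix}\gamma_1&\gamma_2\\16\gamma_3&\gamma_4\end{pmatrix}:\gamma_i\in\Z_2\right\}.$$
An endomorphism of $E_a$ which kills $E_a[2]$ is divisible by $2$. Hence
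\begin{equation}\label{sat}
\End(E_a,C_a)\otimes\Z_2=(\End(E_a)\otimes\Q_2)\cap R,
\end{equation}
and the existence of an element of odd trace may be tested in this ring. In particular, {\it every supersingular point is periodic}, since then the ring (\ref{sat}) is $R$.

If $E_a$ is not supersingular, the proof of Proposition 7 shows that $a$ is periodic exactly when
\begin{equation}\label{heeg}
\End(E_a)\ \text{has discriminant}\ -d\equiv1\ (\text{mod }8),\qquad C_a=E_a[\wp^4]\ \text{for one of its two primes}\ \wp\mid2 .
\end{equation}
In characteristic $0$ there are $2h(-d)$ such points for each $d$, and they are the roots of $b_d(x)$. Indeed, a root $\xi$ of $b_d(x)$ is periodic, and the Legendre curve with parameter $\xi^4$ has discriminant $-d$ (\cite{m}, proofs of Theorems 6 and 10). That curve is $E_\xi/E_\xi[\wp^3]$, which has the same endomorphism ring as $E_\xi$.

Curves with complex multiplication have potentially good reduction. So the roots of $b_d(x)$ reduce to points of $Y$ at all odd primes, which explains why $b_d(0)$ and $b_d(\pm1)$ are powers of $2$.

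\section{The density of periodic primes.}

Put $\Gamma=R^\times$. For $\gamma\in R$ let $\Delta(\gamma)=(\gamma_1-\gamma_4,\gamma_2,\gamma_3)\in\Z_2^3$. With $\ord$ denoting the $2$-adic valuation, set
$$\Sigma=\{\gamma\in\Gamma:\ \gamma_1\ne\gamma_4,\ \ \ord(\gamma_1-\gamma_4)\le\min(\ord\gamma_2,\ord\gamma_3)\}.$$
For $x,y\in\Q_2$, the matrix $x+y(\gamma-\gamma_4)$ lies in $R$ exactly when $x\in\Z_2$ and $y\Delta(\gamma)\in\Z_2^3$. Its trace is $2x+y(\gamma_1-\gamma_4)$. Thus $\gamma\in\Gamma$ belongs to $\Sigma$ if and only if $\Q_2[\gamma]\cap R$ contains an element of odd trace. In particular, $\Sigma$ is invariant under conjugation and under multiplication by the scalars $\Z_2^\times$. It is open, and its boundary consists of scalars.

An ordinary curve over a finite field has endomorphism algebra $\Q(\varphi)$, where $\varphi$ is its Frobenius endomorphism. So (\ref{sat}) and Proposition 7 give the following. \bigskip

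\noindent {\bf Lemma 8.} {\it An ordinary point $a\in Y(\F_q)$ is periodic if and only if the Frobenius endomorphism of $E_a$ lies in $\Sigma$.} \bigskip

For $j\ge1$ define the normal subgroup
$$\Gamma_j=\Z_2^\times(1+2^jR)=\{\gamma\in\Gamma:\Delta(\gamma)\equiv0\ (\text{mod }2^j)\}.$$
The map $\gamma\mapsto2^{-j}\Delta(\gamma)$ (mod $2$) is an isomorphism $\Gamma_j/\Gamma_{j+1}\to\F_2^3$; call its value the {\it symbol} of $\gamma$. Since $\gamma_1$ and $\gamma_4$ are odd, $(\gamma_2,\gamma_3)$ (mod $2$) gives an isomorphism $\Gamma/\Gamma_1\to\F_2^2$. So $\Gamma$ is a pro-$2$ group. No element outside $\Gamma_1$ is in $\Sigma$, and an element of $\Gamma_j\setminus\Gamma_{j+1}$ is in $\Sigma$ exactly when the first coordinate of its symbol is $1$.

For an open subgroup $G$ of $\Gamma$, let $\mu_G$ be its Haar probability measure. \bigskip

\noindent {\bf Lemma 9.} {\it (a) If $G\supset\Z_2^\times$ is open of index $N$ in $\Gamma$, then $\mu_G(G\cap\Sigma)$ is rational, and
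$$0<\mu_G(G\cap\Sigma)\le1-\frac1{2\sqrt N}.$$
(b) For $m\ge0$, the group $G^{(m)}=\{\gamma\in\Gamma:2^m\mid\gamma_2,\ 2^m\mid\gamma_3\}$ has index $4^m$, and its intersection with $\Sigma$ has relative measure $1-\frac67\cdot2^{-m}$.} \medskip

\noindent {\it Proof.} (a) Let $V_j\subset\F_2^3$ be the group of symbols of $G\cap\Gamma_j$. For large $j$ we have $V_j=\F_2^3$. So the measure is a finite rational sum plus a geometric series with positive terms.

If $G\not\subset\Gamma_1$, then at least half of $G$ lies outside $\Sigma$, and the bound holds. Suppose $G\subset\Gamma_1$. Let $m\ge1$ be least such that $V_m$ contains a nonzero vector with first coordinate $0$. Such vectors make up at least a quarter of $V_m$, while $|V_j|\le2$ for $j<m$. Hence
$$N\ge4\prod_{j<m}\frac8{|V_j|}\ge4^m,\qquad
\mu_G(G\setminus\Sigma)\ge\frac14\prod_{j<m}\frac1{|V_j|}\ge2^{-m-1}\ge\frac1{2\sqrt N}.$$

(b) Under Haar measure on $G^{(m)}$ the four entries are independent, with $\gamma_1,\gamma_4$ uniform in $\Z_2^\times$ and $\gamma_2,\gamma_3$ uniform in $2^m\Z_2$. So $\ord(\gamma_1-\gamma_4)=j$ has probability $2^{-j}$ for $j\ge1$, and the measure is
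$$\sum_{1\le j\le m}2^{-j}+\sum_{j>m}2^{-j}4^{m-j}=1-2^{-m}+\frac{2^{-m}}7.\qquad\square$$

For $a\in Y(L)$, the absolute Galois group of $L$ acts on $T$ through $\Gamma$. Let $G_L(a)$ be the subgroup generated by its image and by $\Z_2^\times$. \bigskip

\noindent {\it Proof of Theorem 1.} A periodic point is periodic modulo all but finitely many primes, and Proposition 7 gives (a). So let $a\in Y(L)$ be non-periodic. We discard the finitely many primes at which $a$ does not reduce to a point of $Y$.

Suppose $E_a$ has complex multiplication by an order in $K$. It is enough to consider primes $\mathfrak p$ of degree one, lying over primes $\ell$ unramified in $K$. We use Deuring's reduction theorem (\cite{lang}, Chapter 13). If $\ell$ is inert, the reduction is supersingular, so $a$ is periodic modulo $\mathfrak p$. If $\ell$ splits, the reduction is ordinary, and its endomorphism ring contains $\End(E_a)$ with index a power of $\ell$. The ring (\ref{sat}) is then unchanged by reduction, so $a$ is not periodic modulo $\mathfrak p$. The primes of the first kind have density $0$ if $K\subset L$, and $1/2$ otherwise. This proves (b).

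Suppose $E_a$ has no complex multiplication. By Serre's theorem (\cite{ser}, Chapter IV) the Galois image is open in $\Gamma$. At a supersingular prime the Frobenius satisfies $\operatorname{tr}^2/\det\in\{0,1,2,3,4\}$, which defines a closed set of measure zero. The boundary of $\Sigma$ also has measure zero. Chebotarev's theorem and Lemma 8 therefore give
\begin{equation}\label{dens}
\delta_L(a)=\mu_G(G\cap\Sigma),\qquad G=G_L(a).
\end{equation}
Lemma 9(a) now gives (c) and the rationality of the density. $\square$

\section{Points of bounded degree.}

\noindent {\it Proof of Theorem 3.} Every element of $\Gamma$ is a product of a lower unipotent, a diagonal and an upper unipotent matrix in $\Gamma$. So the pro-$2$ group $\Gamma/\Z_2^\times$ is topologically generated by
$$\begin{pmatrix}1&0\\16&1\end{pmatrix},\quad\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad\begin{pmatrix}5&0\\0&1\end{pmatrix}.$$
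The homomorphism
$$\chi(\gamma)=(\det\gamma\ \text{mod squares},\ \gamma_2\ \text{mod }2,\ \gamma_3\ \text{mod }2)$$
maps this group onto $\F_2^4$, and is therefore its Frattini quotient. Consequently $G_\Q(a)=\Gamma$ as soon as $\chi$ is surjective on the Galois group.

The determinant is the cyclotomic character, so its class modulo squares cuts out $\Q(i,\sqrt2)$. The entries $\gamma_3$ and $\gamma_2$, taken modulo $2$, give the action on the two groups $C'$ and on the two groups $H$ of Lemma 6(b). The quadratics $g(x,a)$ and $g(a,y)$ have distinct roots, so these characters cut out $\Q(\sqrt{1-a^4})$ and $\Q(\sqrt{-2a(1+a^2)})$. It remains to show that
$$-1,\quad2,\quad1-a^4,\quad-2a(1+a^2)$$
are independent modulo squares.

A relation would put one of the numbers $a(1-a^2)$, $1-a^4$, $a(1+a^2)$ in the set $P=\{\pm1,\pm2\}\cdot\Q^{\times2}$. In these three cases take, respectively,
$$x=a,\qquad x=a^2,\qquad x=\frac{1+a^2}{2a}.$$
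Then $x^3-x$ equals $-a(1-a^2)$, $-a^2(1-a^4)$, or $(1+a^2)(1-a^2)^2/(8a^3)$, and so lies in $P$. This contradicts Fermat's theorem that neither $1$ nor $2$ is a congruent number.

Thus $G_\Q(a)=\Gamma$. In particular, $E_a$ has no complex multiplication. Formula (\ref{dens}) and Lemma 9(b), with $m=0$, give $\delta_\Q(a)=1/7$. $\square$ \bigskip

For Theorem 2 we use two results on gonality.
\begin{enumerate}[(i)]
\item (Frey \cite{frey}, from Faltings' theorem.) A geometrically irreducible curve over a number field with infinitely many points of degree at most $D$ has gonality at most $2D$ over $\mathbb C$.
\item (Abramovich \cite{abr}.) The modular curve of a congruence subgroup of index $M$ in $PSL_2(\Z)$ has gonality at least $7M/800$ over $\mathbb C$.
\end{enumerate}

\noindent {\it Proof of Theorem 2.} (b) Let $G'\supset\Z_2^\times$ be open of index $N'>39D$ in $\Gamma$, and let $X_{G'}$ be the associated modular curve. We have $[GL_2(\Z_2):\Gamma]=24$, and $\det G'$ contains the squares, so it has index at most $4$ in $\Z_2^\times$. Hence each geometric component of $X_{G'}$ is defined over $\Q(\zeta_8)$, and belongs to a congruence subgroup of index at least $6N'$. By (ii) its gonality is at least $21N'/400>2D$. By (i), $X_{G'}$ has only finitely many points of degree at most $D$.

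Now let $a\in Y(L)$ with $[L:\Q]\le D$, and suppose that the index of $G_L(a)$ in $\Gamma$ exceeds $39D$, possibly being infinite. As $\Gamma$ is a pro-$2$ group, $G_L(a)$ lies in an open subgroup $G'$ with $39D<[\Gamma:G']\le78D$. Then $a$ is the image of an $L$-rational point of $X_{G'}$. There are only finitely many such $G'$, because $\Gamma/\Z_2^\times$ is finitely generated. So $a$ belongs to a finite set depending only on $D$. We add $0,\pm1,\pm i$ to this set.

For all other $a$, the group $G_L(a)$ is open of index at most $39D$, and $E_a$ has no complex multiplication. By (\ref{dens}) and Lemma 9(a),
$$1-\delta_L(a)\ge\frac1{2\sqrt{39D}}>\frac1{13\sqrt D}.$$

(a) It remains to bound $\delta_L(a)$ for each non-periodic $a$ in the finite exceptional set. In cases (a) and (b) of Theorem 1 it is at most $1/2$. In case (c) we have
$$[\Gamma:G_L(a)]\le D\,[\Gamma:G_{\Q(a)}(a)]<\infty,$$
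and Lemma 9(a) gives a bound less than $1$ which is independent of $L$.

(c) Choose $m$ with $4^m\le D<4^{m+1}$. Since $G_\Q(a)=\Gamma$, the subgroup $G^{(m)}$ cuts out a field $L$ of degree $4^m$ with $G_L(a)=G^{(m)}$. Lemma 9(b) gives $\delta_L(a)=1-\frac67\cdot2^{-m}>1-2/\sqrt D$. $\square$

\section{A class number formula for odd primes.}

\noindent {\it Proof of Theorem 4.} By Deuring's theory, the endomorphism rings of ordinary curves over $\overline{\F}_\ell$ are the orders of discriminant $-d$ with $\left(\frac{-d}\ell\right)=1$. Each occurs for $h(-d)$ curves. Their $j$-invariants lie in $\F_q$ exactly when the $k$-th power of a prime divisor of $\ell$ is principal, and then both groups $C_a$ in (\ref{heeg}) are defined over $\F_q$. So $2\sum_{-d\in\mathfrak E_q}h(-d)$ is the number of ordinary periodic points in $Y(\F_q)$.

There are $O(\ell)$ supersingular $j$-invariants in all, and $O(\sqrt\ell\log\ell)$ of them lie in $\F_\ell$. Hence $Y(\F_q)$ has $O(\sqrt q\log q)$ supersingular points.

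For $j\ge1$ let $\Sigma_j=\Sigma\cap(\Gamma_j\setminus\Gamma_{j+1})$, and let $n_j$ be the number of $a\in Y(\F_q)$ whose Frobenius lies in $\Sigma_j$. If an ordinary Frobenius $\varphi$ lies in $\Gamma_j$, then the nonzero integer $(\operatorname{tr}\varphi)^2-4q$ is divisible by $4^j$, so $4^j\le4q$. By Lemma 8, it suffices to estimate $\sum_{4^j\le4q}n_j$.

The set $\Sigma_j$ is a union of $32$ cosets of $\Gamma_{j+2}$. The Tate module defines an \'etale covering of $Y$ over $\F_q$ with group $\Gamma/\Gamma_{j+2}$. The determinant modulo squares is well defined on this group. Its kernel $G^0$ is the geometric monodromy group, by the irreducibility of modular curves in characteristic $\ell$ \cite{km}. The covering has $2$-power degree and only six branch points, so its geometric components have genus $O(|G^0|)$.

Each element of the group whose determinant is in the class of $q$ defines a twist of such a component. By Weil's bound, this twist has $q+O(|G^0|\sqrt q)$ points over $Y(\F_q)$. Summing over the at most $32$ relevant elements of $\Sigma_j/\Gamma_{j+2}$, and dividing by $|G^0|$, gives
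$$n_j=q\,\mu_q(\Sigma_j)+O(\sqrt q).$$
Here $\mu_q$ is Haar measure on $\Gamma$ conditioned on $\det\gamma\equiv q$ (mod $8$), that is, on $\gamma_1/\gamma_4\equiv q$ (mod $8$).

Under $\mu_q$, the valuation $j=\ord(\gamma_1-\gamma_4)$ is $1$ if $q\equiv3$ (mod $4$), and is $2$ if $q\equiv5$ (mod $8$). If $q\equiv1$ (mod $8$), it takes each value $j\ge3$ with probability $2^{2-j}$. Independently, $2^j$ divides both $\gamma_2$ and $\gamma_3$ with probability $4^{-j}$. So $\sum_j\mu_q(\Sigma_j)$ equals $1/4$, $1/16$, or $\sum_{j\ge3}2^{2-3j}=1/112$, respectively. There are $O(\log q)$ indices with $4^j\le4q$, and the other indices contribute $O(1)$ to the main term. $\square$

\section{Periodic points near a rational number.}

Fix a rational number $a\ne0,\pm1$. We saw in Section 4 that $E_a$ has no complex multiplication. Constants in this section may depend on $a$, on the place $v$, and on $\varepsilon>0$. \bigskip

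\noindent {\bf Lemma 10.} {\it For each place $v$ of $\Q$ there is a $\rho_0>0$ such that, for all $d>7$:
\begin{enumerate}[(a)]
\item every root $\xi\in\overline{\Q}_v$ of $b_d(x)$ satisfies $|a-\xi|_v\gg d^{-1/2}$;
\item for $\rho\le\rho_0$, the number of roots with $|a-\xi|_v\le\rho$ is $O(d^\varepsilon(1+\rho\sqrt d))$.
\end{enumerate}}

\noindent {\it Proof.} {\it The infinite place.} The function $t$ maps a small disc around some $z_0$ biholomorphically onto a neighborhood of $a$. A root $\xi$ in this neighborhood is $t(z)$ with $|z-z_0|\asymp|\xi-a|$, where $Az^2+Bz+A'=0$ for integers with $A>0$ and $B^2-4AA'=-d$. Here $A=\sqrt d/(2\Im z)\asymp\sqrt d$. Comparing imaginary parts, or real parts if the values of $A$ agree, shows that two distinct such points $z$ are at distance $\gg d^{-1/2}$. Since $\Q(\xi)$ contains $K$, the complex conjugate of $\xi$ is a different root, at the same distance from $a$. This proves (a).

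If $|a-\xi|\le\rho$, the integer $s=A+A'=\sqrt d\,(1+|z|^2)/(2\Im z)$ lies in an interval of length $O(\rho\sqrt d)$. For each $s$, the equation $(A-A')^2+B^2=s^2-d$ has $O(d^\varepsilon)$ solutions. This proves (b). \medskip

{\it The place $2$.} We use \cite{m}, Section 3. All periodic points are unramified over $\Q_2$. Those of period dividing $n$ with $|\xi|_2<1$ are pairwise incongruent modulo $4$, and the others are their images under $\psi(z)=(z+1)/(z-1)$.

Suppose $|a-\xi|_2\le1/8$, and let $\sigma$ be the Frobenius automorphism. Then $\xi^\sigma\equiv\xi$ (mod $8$). If $|\xi|_2<1$, this forces $\xi^\sigma=\xi$. If $\xi=\psi(\xi_0)$ with $|\xi_0|_2<1$, it gives $\xi_0^\sigma\equiv\xi_0$ (mod $4$), and again $\xi^\sigma=\xi$. So $2$ splits completely in $\Omega_f$, the primes over $2$ in the order are principal, and $d=7$. Thus for $d>7$ no root is this close to $a$. \medskip

{\it An odd prime $\ell$.} If $a\notin Y(\Z_\ell)$, then $|a-\xi|_\ell\ge1$ for every root, and there is nothing to prove. Otherwise, let $\bar E$ be the reduction of $E_a$ over $\overline{\F}_\ell$, and let $W$ be the ring of Witt vectors of $\overline{\F}_\ell$, with Frobenius $\sigma$. The ring $\End(\bar E)$ acts on
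$$M=H^1_{\rm cris}(\bar E/W)=H^1_{\rm dR}(E_a/W).$$
Let $\omega$ be a generator of the Hodge line, defined over $\Z_\ell$, and put $\Lambda(\beta)=\langle\beta^*\omega,\omega\rangle\in W$. This is additive in $\beta$.

Let $\mathcal O$ be the ring of integers of a finite extension of $W[1/\ell]$. By the theorems of Serre--Tate and Grothendieck--Messing \cite{mes}, lifts of $E_a\otimes\mathcal O/\ell$ to $\mathcal O$ correspond bijectively to lines in $M\otimes\mathcal O$ congruent to $\mathcal O\omega$ modulo $\ell$. An endomorphism lifts exactly when it preserves the line. As $E_a$ has no complex multiplication, $\Lambda(\beta)\ne0$ for $\beta\notin\Z$.

Suppose $|a-\xi|_\ell\le\ell^{-k}$ with $k\ge1$. Then $E_\xi$ agrees with $E_a$ modulo $\ell^k$. The endomorphism $\sqrt{-d}$ of $E_\xi$ reduces to some $\beta\in\End(\bar E)$ of trace $0$ and degree $d$, which preserves the reduction $\bar C$ of $C_a$. The line attached to $E_\xi$ is an eigenline of $\beta$, and is congruent to $\mathcal O\omega$ modulo $\ell^k$. Hence
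\begin{equation}\label{lam}
\Lambda(\beta)\equiv0\pmod{\ell^k}.
\end{equation}
The line determines $\xi$, so each $\beta$ arises from at most two roots.

If $\bar E$ is ordinary, then $\beta=r\beta_0$, where $\beta_0$ is a fixed generator of the endomorphisms of trace $0$, and $r\in\Z$ satisfies $r^2\deg\beta_0=d$. So at most four roots occur, and (\ref{lam}) gives $\ell^k\ll|r|\le\sqrt d$. This proves (a) and (b).

If $\bar E$ is supersingular, let $\varphi$ be its Frobenius endomorphism over $\F_\ell$. The trace of $\varphi$ is divisible by $\ell$, and is even because $\varphi\in\Gamma$. By Hasse's bound it is $0$, so $\varphi^2=-\ell$. Let $\beta'=\varphi\beta\varphi^{-1}$ be the Galois conjugate of $\beta$. Then $\beta+\beta'$ has trace $0$ and commutes with $\varphi$, while $\beta-\beta'$ anticommutes with $\varphi$. It follows that
\begin{equation}\label{split}
\beta+\beta'=s\varphi,\qquad4d=\ell s^2+\deg(\beta-\beta'),
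\end{equation}
where $s$ is an integer because $\ell s^2$ is one.

We claim that $s\ne0$. Since $\varphi$ preserves $\bar C$, both $\beta$ and $\beta'$ act on $\bar C$ by the same $u\in\Z/16\Z$. This $u$ is odd, because $u^2=-d$. So $\beta+\beta'$ acts by $2u\ne0$, as claimed.

As $E_a$ and $\omega$ are defined over $\Z_\ell$, we have $\Lambda(\beta')=\Lambda(\beta)^\sigma$. Thus (\ref{lam}) gives $s\Lambda(\varphi)\equiv0$ (mod $\ell^k$), where $\Lambda(\varphi)$ is a fixed nonzero element of $W$. Together with $0<|s|\le2\sqrt d$, this shows that $\ell^k\ll\sqrt d$, which is (a). It also shows that $s$ takes $O(\ell^{-k}\sqrt d)$ values. For each $s$, the element $\beta-\beta'$ is a vector of given norm $O(d)$ in a fixed definite lattice of rank two, by (\ref{split}). There are $O(d^\varepsilon)$ such vectors, and (b) follows. $\square$ \bigskip

\noindent {\it Proof of Theorem 5.} Put $h=h(-d)$. For a place $v$ let
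$$m_v=\sum_{b_d(\xi)=0}\log^+\frac1{|a-\xi|_v}.$$
Fix $0<\eta<1/2$. For large $d$, apply Lemma 10 with $\rho=d^{-\eta}$ and $\varepsilon=\eta/4$ to get
$$m_v\le2h\,\eta\log d+O(d^{1/2-3\eta/4}\log d).$$
Siegel's bound $h\gg d^{1/2-\eta/4}$ makes the last term $o(h)$. Since $\eta$ is arbitrary,
\begin{equation}\label{small}
m_v=o(h\log d)\qquad(d\to\infty).
\end{equation}

A singular modulus of discriminant $-d$ has absolute logarithmic height at least $c\log d-c'$, with absolute constants $c>0$ and $c'$ (\cite{hab}, Lemma 3, based on work of Colmez and of Nakkajima--Taguchi). The invariant $j(E_\xi)$ is a fixed rational function of $\xi$, so the height of $\xi$ is $\gg\log d$ for large $d$. The roots of $b_d(x)$ are conjugate algebraic integers, so this says that $\sum_\xi\log^+|\xi|\gg h\log d$. By (\ref{small}),
$$\log|b_d(a)|\ge\sum_\xi\log^+|\xi|-O(h)-m_\infty\gg h\log d .$$

Enlarge $S$ to contain the primes dividing the denominator of $a$. If no prime outside $S$ divides the numerator of $b_d(a)$, the product formula and (\ref{small}) give
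$$\log|b_d(a)|=-\sum_{\ell\in S}\log|b_d(a)|_\ell\le\sum_{\ell\in S}m_\ell=o(h\log d).$$
The two estimates are incompatible for large $d$. $\square$

\end{document}
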